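# Long-time dynamics of a noninteracting colloidal fluid in a quenched Gaussian random potential: An exact nonperturbative approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time equilibrium dynamics of a noninteracting colloidal gas in a smooth Gaussian random potential with integrable covariance, at any disorder strength and in any dimension $d$. The connected density correlation function is proved to equal $\rho_0e^{-Dk^2t}+S^{\rm d}_k(4\pi Dt)^{-d/2}$, up to a relative error that vanishes at long time uniformly over any bounded range of wavevectors. Here $\rho_0$ is the density, $D$ the exact diffusion coefficient, and $S^{\rm d}_k$ the exact disconnected structure factor. The tails of the response function, the memory kernel, and the velocity autocorrelation function are also obtained with their exact amplitudes. The derivation rests on an asymptotically closed relation between the correlations at times $t$ and $2t$.

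## I. Introduction

A colloidal particle diffusing through a frozen energy landscape keeps returning to the same wells and barriers. Slow transport and long-lived correlations result, even without interactions [1]. The ideal Brownian gas in a Gaussian random potential is the simplest model of this situation, and a natural test for the mode-coupling theory (MCT). The MCT predicts that this gas becomes nonergodic and localized at strong disorder [2], although normal diffusion is known to survive [3].

Kim, Fuchs, and Krakoviack [4] studied the model with a perturbation scheme that respects the fluctuation-dissipation relation (FDR). To first order in the relative disorder strength $\lambda$, they found that the connected density correlation function has the tail
$$F_k(t)\sim\rho_0\lambda\Phi_k(4\pi D_0t)^{-d/2},\tag{1.1}$$
where $\Phi$ is the normalized covariance of the potential and $D_0$ the bare diffusion coefficient. Their renormalized theory for finite $\lambda$ has an ergodicity-breaking transition, which they regarded as an artifact. Lee and Yeo [5] confirmed this view by summing all diagrams for the zero-frequency response, which gives $F_k(\infty)=0$. Their decay laws, however, are still of first order. To our knowledge, the law of relaxation at finite disorder has remained undetermined.

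Several earlier works suggest what to expect. Algebraic tails in random media follow from the phenomenological theory of Ernst, Machta, Dorfman, and van Beijeren [6], and from low-density and diagrammatic calculations [7]. For porous media, Mitra, Sen, Schwartz, and Le Doussal proposed an ansatz that combines a Gaussian propagator with the structure factor of the pore space [8].

On the rigorous side, local limit theorems give the Gaussian shape of the propagator [9]. They do not give $F_k(t)$ at fixed $k$, which is what remains after a nearly complete cancellation over a volume of order $t^{d/2}$. Upper bounds with the expected exponents are known for the relaxation of the environment seen from the particle, for conductances bounded away from zero [10,11]. Sharp constants are known for some lattice gases without quenched disorder [12].

Our main result is that, for every $\lambda>0$, $d\ge1$, and $k_{\max}<\infty$,
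$$F_k(t)=\left[\rho_0e^{-Dk^2t}+\frac{S_k^{\rm d}}{(4\pi Dt)^{d/2}}\right][1+o(1)],\qquad t\to\infty,\tag{1.2}$$
uniformly for $|k|\le k_{\max}$. A version with error bounds is given in Eq. (5.6). The formula covers the hydrodynamic regime, the tail, and the crossover between them. It shows that the analogue of the ansatz of Ref. [8] is asymptotically exact. We also extend to all $\lambda$ the tails of the memory kernel and of the velocity autocorrelation function found in Ref. [4] [see Eqs. (5.8) and (6.3)].

The idea of controlling the dynamics through its sensitivity to the disorder is taken from Gloria, Neukamm, and Otto [11]. The use of a covariance formula to identify an amplitude follows Mourrat and Otto [13]. We also rely on static estimates of Clozeau, Gloria, and Qi [14].

Sections II and III set up the model and the tools, and Sec. IV computes the sensitivity of the dynamics to the potential. Sections V and VI derive the results. Three technical estimates are proved in the Appendices.

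## II. Correlation functions and the single-particle propagator

Let $U(x)$ be the potential in units of the temperature. It is a centered stationary Gaussian field with covariance $\lambda\Phi$. We assume that $\Phi$ is isotropic, infinitely differentiable, and absolutely integrable, with $\Phi(0)=1$.

The disorder average is denoted by $\mathbb E$, and $\int_q=\int dq/(2\pi)^d$. Repeated Cartesian indices are summed, and $D_0=1$ unless it is displayed. Constants $C$ and $O(\cdot)$ may depend on $d,\lambda,\Phi,k_{\max}$ and on the exponents of the norms, but never on $t$ or $k$.

The normalized equilibrium density profile and its covariance are
$$a=e^{-U-\lambda/2},\qquad h(x)=\mathbb E[a(0)a(x)]-1=e^{\lambda\Phi(x)}-1,\tag{2.1}$$
so that $S_k^{\rm d}=\rho_0h_k$. Each particle has the generator and semigroup
$$L=\nabla^2-\nabla U\cdot\nabla=a^{-1}\nabla\cdot a\nabla,\qquad P_tw(x)=\int p_t(x,y)w(y)a(y)\,dy,\tag{2.2}$$
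with a symmetric kernel $p_t$. The Feynman-Kac formula reads
$$P_tw(x)=\Big\langle w(B_t)\exp\Big[\tfrac12U(x)-\tfrac12U(B_t)+\int_0^t\big(\tfrac12\nabla^2U-\tfrac14|\nabla U|^2\big)(B_s)\,ds\Big]\Big\rangle,\tag{2.3}$$
where the average is over free Brownian paths starting at $x$.

At fixed $t$, the exponent is bounded above by a centered Gaussian variable whose variance is bounded uniformly over paths. Hence $p_t$ and its derivatives with respect to position and to $U$ have finite moments of all orders, with Gaussian decay in $|x-y|$. This justifies the differentiations and integrations by parts below.

We call $w$ a *$q$-field* if $e^{-iq\cdot x}w(x)$ is a stationary functional of $U$. With all fields evaluated at the origin, we set
$$\|w\|_m=(\mathbb E|w|^m)^{1/m},\qquad (w,w')=\mathbb E[a\,w^*w'],\qquad \|w\|=(w,w)^{1/2}.$$
Since $a^{\pm1}$ has all moments, Hölder's inequality lets us insert or remove the weight $a$ at the cost of an arbitrarily small increase of the exponent.

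On $q$-fields, $P_t=e^{-tA}$ with $A$ self-adjoint and $\|A^{1/2}w\|=\|\nabla w\|$. The semigroup also contracts every $a$-weighted $L^m$ norm. It is therefore analytic for $1<m<\infty$ [15], so that $tLP_t$ is bounded in these norms uniformly in $t$.

For an ideal gas, $f_k=F_k/\rho_0$ is the self intermediate scattering function. Let $Z(t)$ be the second derivative of the mean-squared displacement divided by $2d$. With $e_k(x)=e^{ik\cdot x}$ and $b=-\partial_1U$,
$$f_k(t)=(e_k,P_te_k),\qquad Z(t)=-(b,P_tb).\tag{2.4}$$
The second identity holds because the displacement and the time-integrated force have opposite parities under time reversal, hence are uncorrelated [3].

We treat both functions together by setting $u_t=P_tu_0$ and $\mathcal N(t)=\|u_t\|$. Then
$$\begin{aligned}u_0=e_k:&\qquad \mathcal N(t)^2=f_k(2t),&&\mathbb E[au_t]=f_k(t),\\ u_0=b:&\qquad \mathcal N(t)^2=-Z(2t),&&\mathbb E[au_t]=0.\end{aligned}\tag{2.5}$$
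By the spectral theorem, $\mathcal N$ is nonincreasing and log-convex.

## III. Gaussian calculus and homogenization estimates

### A. Variance of a functional of the potential.

Let $\partial_\eta X$ be the derivative of $X[U]$ in the direction $\eta$. We regard it as a linear form $\partial X$ on the Cameron-Martin space, whose squared norm is $\int_q|\eta_q|^2/(\lambda\Phi_q)$. This norm controls both $\|\eta\|_{L^2}$ and $\sup|\nabla\eta|$. The scalar product of the forms $\int\eta K$ and $\int\eta K'$ is $\lambda\iint\Phi(y-y')K^*(y)K'(y')$.

Let $U^\theta=\theta U+\sqrt{1-\theta^2}\,U'$, with $U'$ an independent copy of $U$. The Gaussian covariance formula and Poincaré inequality [16] state that
$$\operatorname{Var}X\equiv\mathbb E|X-\mathbb EX|^2=\int_0^1d\theta\,\mathbb E\big\langle\partial X[U],\partial X[U^\theta]\big\rangle\le\mathbb E|\partial X|^2.\tag{3.1}$$
The root-mean-square norm of a form $\int\eta K$ is at most $C\|K\|_\star$, where
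$$\|K\|_\star^2=\mathbb E\int|K(y)|^2dy.$$

### B. Static input.

Let $\phi_j$ be the homogenization corrector and $\psi_j=\hat e_j+\nabla\phi_j$. This field is stationary and obeys
$$\nabla\cdot a\psi_j=0,\qquad \mathbb E\psi_j=\hat e_j,\qquad \mathbb E[a\psi_j]=D\hat e_j,$$
where $D>0$ is the long-time diffusion coefficient. Write $\langle\cdot\rangle_\ell$ for the spatial average over the ball $B_\ell$, and $\mathcal E_\ell(w)=\langle a|\nabla w|^2\rangle_\ell^{1/2}$.

Reference [14] establishes the following facts whenever $\ln a$ is Gaussian with an integrable covariance that is Hölder continuous at the origin.

* **(H1)** $\langle a|\psi_j|^2\rangle_1$ has all moments (Proposition 3.3). By the interior estimate (A3), so does $\psi_j(0)$.
* **(H2)** For $Y=\psi_j-\hat e_j$ or $Y=a\psi_j-D\hat e_j$, any deterministic $f$, and any $m<\infty$, one has $\|\int fY\|_m\le C\|f\|_{L^2}$ (Theorem 3.1).
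* **(H3)** There is a random radius $r_*$ with all moments such that $Lw=0$ in $B_R$ implies $\mathcal E_\ell(w)\le C\mathcal E_R(w)$ for $r_*\le\ell\le R$ (Theorem 1.9 and Proposition 1.10).

Property (H2) also holds for $Y=a-1$, by the $L^m$ form of the Poincaré inequality [16].

We shall use the following consequence. Suppose that $Y$ is stationary, with $\|Y\|_m\le C$ and $\|\int fY\|_m\le C\|f\|_{L^2}$. For any $q$-field $w$, any $\sigma\ge1$, and $1/m+1/m'=1$,
$$|\mathbb E[Yw]|\le C\big(\sigma^{1/2}\|\nabla w\|_{m'}+\sigma^{-1/4}\|w\|_{m'}\big).\tag{3.2}$$
To see this, introduce
$$g_t(x)=(4\pi Dt)^{-d/2}e^{-x^2/4Dt}$$
and split $w=(w-g_\sigma*w)+g_\sigma*w$. The first part has norm at most $C\sigma^{1/2}\|\nabla w\|_{m'}$. By stationarity, the second contributes $\mathbb E[w(0)\int g_\sigma(y)e^{iq\cdot y}Y(-y)dy]$, and $\|g_\sigma\|_{L^2}\le C\sigma^{-1/4}$.

### C. Estimates on the propagator.

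Let $|w|_a^2=\int|w|^2a\,dy$. For a random kernel $\kappa(x,y)$ that is covariant under translations, define
$$[\kappa]_m=\big\||\kappa(0,\cdot)|_a\big\|_m+\big\||\kappa(\cdot,0)|_a\big\|_m.$$
For each $r>2$ there is an $m$ such that, for all fields $w_1,w_2$ with stationary moduli,
$$\|w_1(0)\,\kappa(0,\cdot)\,w_2\|_\star\le C[\kappa]_m\|w_1\|_m\|w_2\|_r.\tag{3.3}$$
Indeed, put $Y_i=|w_i|^2/a$, and take conjugate exponents $\nu,\nu'$ with $1<\nu<r/2$. We apply Hölder's inequality for the measure $\mathbb E\int dy\,a(0)a(y)|\kappa(0,y)|^2$, and translate $y$ to the origin in the second factor. The square of the left-hand side is then at most
$$\mathbb E\big[aY_1^{\nu'}|\kappa(0,\cdot)|_a^2\big]^{1/\nu'}\;\mathbb E\big[aY_2^{\nu}|\kappa(\cdot,0)|_a^2\big]^{1/\nu}.$$
A second use of Hölder's inequality gives Eq. (3.3).

In App. A we prove that any smooth random function $w$ satisfies, for $R\ge1$ and $m\ge d+3$,
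$$\|\nabla w(0)\|_m\le C\sup_x\big[R^{-1}\|w(x)\|_{2m}+R\|Lw(x)\|_{2m}\big].\tag{3.4}$$
In Apps. B and C we prove that for each $m$ there is a $\delta>0$ such that, for $t\ge1$,
$$[p_t]_m+t^{1/2}[\nabla_yp_t]_m+t[\partial_tp_t]_m\le Ct^{-d/4},\tag{3.5}$$
$$[p_t-g_t(y-x)]_m+t^{1/2}\big[\nabla_yp_t-\psi_j(y)\partial_jg_t(y-x)\big]_m\le Ct^{-d/4-\delta}.\tag{3.6}$$

## IV. Sensitivity of the dynamics to the random potential

In this section, $u_0=b$ or $u_0=e_k$ with $|k|\le k_{\max}$. We fix $\epsilon=1/[100(d+1)]$ and take $t\ge1/\epsilon$. Considering the cases $\mathcal N(t)\ge t^{-d-1}$ and $\mathcal N(t)<t^{-d-1}$ separately, one finds
$$\mathcal N(t)^{1-j\epsilon}\le t^{j/100}\big[\mathcal N(t)+t^{-d-1}\big],\qquad j=1,2.\tag{4.1}$$

### A. Bounds on the evolving field.

There is an $r>2$ such that, for all $s\ge0$,
$$\|u_s\|_r+(1+s)^{1/2}\|\nabla u_s\|_r+(1+s)\|Lu_s\|_r\le C\mathcal N(s)^{1-\epsilon}.\tag{4.2}$$
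To prove this, note first that the left-hand side is bounded for every finite $r$. This follows from contraction and analyticity, and from Eq. (3.4) with $R=(1+s)^{1/2}$. That settles the range $s\le1$, where Jensen's inequality for the spectral measure bounds $\mathcal N$ from below.

For $s\ge1$, consider the same expression with the norm $\|\cdot\|$. The spectral theorem bounds it by $C\mathcal N((1-\epsilon/2)s)$, which is at most $C\mathcal N(s)^{1-\epsilon/2}$ by log-convexity. Interpolating between the two bounds gives Eq. (4.2) for $r$ close enough to 2.

### B. Reduction to a variance.

We apply Eq. (3.2) with $Y=a-1$ and $\sigma=t^{2/3}$, first to $w=u_t$ and then to $w=|u_t|^2$. Equation (4.2) gives
$$|\mathbb E[(a-1)u_t]|\le Ct^{-1/6}\mathcal N(t)^{1-\epsilon},\qquad \big|\mathbb E[(a-1)|u_t|^2]\big|\le Ct^{-1/6}\mathcal N(t)^{2-2\epsilon}.\tag{4.3}$$
With Eq. (4.1), it follows that
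$$\mathcal N(t)^2=|\mathbb E[au_t]|^2+\operatorname{Var}u_t(0)+O\big(t^{-1/7}\mathcal N(t)^2+t^{-2d-2}\big).\tag{4.4}$$

### C. Derivative with respect to the potential.

Duhamel's formula reads
$$\partial_\eta u_t(0)=P_t(\partial_\eta u_0)(0)-\int_0^tP_{t-s}(\nabla\eta\cdot\nabla u_s)(0)\,ds.\tag{4.5}$$
Write $p_s$ for $p_s(0,\cdot)$. An integration by parts in space gives
$$-P_{t-s}(\nabla\eta\cdot\nabla u_s)(0)=\int\eta a\,(\nabla p_{t-s}\cdot\nabla u_s+p_{t-s}\partial_su_s).$$
We use this for $s\le t-1$. On $[0,t/2]$ we also integrate the last term by parts in time, which produces the boundary term $-p_tu_0$. The first term of Eq. (4.5) vanishes for $u_0=e_k$, and equals $\int\eta a(\partial_1p_t+p_tb)$ for $u_0=b$. Therefore
$$\partial_\eta u_t(0)=\int\eta a\,(K_0+K_1)+\mathcal R(\eta),\tag{4.6}$$
where
$$K_0=\begin{cases}-p_te_k,&u_0=e_k,\\ \partial_1p_t,&u_0=b,\end{cases}\qquad K_1=\int_0^{t/2}\nabla p_{t-s}\cdot\nabla u_s\,ds.$$
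The remainder is
$$\mathcal R(\eta)=\int\eta a\,(K_2+K_3)-\int_{t-1}^tP_{t-s}(\nabla\eta\cdot\nabla u_s)(0)\,ds,$$
$$K_2=p_{t/2}u_{t/2}+\int_0^{t/2}(\partial_tp_{t-s})u_s\,ds,\qquad K_3=\int_{t/2}^{t-1}(\nabla p_{t-s}\cdot\nabla u_s+p_{t-s}Lu_s)\,ds.$$

Equations (3.3), (3.5), and (4.2), with the monotonicity of $\mathcal N$, give
$$\|aK_1\|_\star\le Ct^{-d/4-1/2}\int_0^ts^{-1/2}\mathcal N(s)^{1-\epsilon}ds,\tag{4.7}$$
$$\|aK_2\|_\star\le Ct^{-d/4-1}\int_0^t\mathcal N(s)^{1-\epsilon}ds,$$
$$\|aK_3\|_\star\le Ct^{-1/2}\int_{t/2}^{t-1}(t-s)^{-d/4-1/2}\mathcal N(s)^{1-\epsilon}ds.$$
In the last integral, the range $s\le(1-\epsilon)t$ obeys the same bound as $K_2$. For $s\ge(1-\epsilon)t$, log-convexity gives $\mathcal N(s)^{1-\epsilon}\le C\mathcal N(t)^{1-2\epsilon}$. Since $d\ge1$, this range contributes at most $Ct^{-1/4}\mathcal N(t)^{1-2\epsilon}$.

As a linear form, the last term of $\mathcal R$ has norm at most $C\int_{t-1}^tP_{t-s}|\nabla u_s|(0)\,ds$. By contraction in a weighted norm with exponent between 2 and $r$, its root mean square is at most $Ct^{-1/2}\mathcal N(t)^{1-2\epsilon}$. Using Eq. (4.1), we conclude that
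$$(\mathbb E|\mathcal R|^2)^{1/2}\le Ct^{-d/4-1}\int_0^t\mathcal N(s)^{1-\epsilon}ds+Ct^{-1/5}\mathcal N(t).\tag{4.8}$$
The first term here is dominated by the right-hand side of Eq. (4.7).

## V. Equilibrium dynamics: Density correlation function

We now take $u_0=e_k$.

### A. A preliminary uniform bound.

For $|k|\le t^{-3/8}$, Eq. (B1) gives $|f_k(t)-e^{-Dk^2t}|\le C|k|^{1/3}\le Ct^{-1/8}$. For larger $k$, the exponential is negligible. Moreover, $\mathbb E\nabla u_t=ik\,\mathbb Eu_t$, so Eq. (4.2) gives $|\mathbb Eu_t|\le Ct^{-1/8}$. With Eq. (4.3), we obtain in both cases
$$|f_k(t)-e^{-Dk^2t}|\le Ct^{-1/8}.\tag{5.1}$$

### B. Time-doubling relation.

Equation (5.1) implies
$$\mathcal N(s)^{1-\epsilon}\le f_k(2s)^{1/4}\le e^{-Dk^2s/2}+Cs^{-1/32}.$$
The right-hand side of Eq. (4.7) is thus at most $C\vartheta t^{-d/4}$, where
$$\vartheta=(1+k^2t)^{-1/2}+t^{-\delta}$$
and we reduce $\delta$, if necessary, so that $\delta\le1/32$.

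We now compare $u_t(0)$ with the static quantity $X_t=\int g_te_ka\,dy$. Its derivative is $-\int\eta a g_te_k$, which matches the $K_0$ term up to the error in Eq. (3.6). The Poincaré inequality therefore gives
$$\big(\operatorname{Var}[u_t(0)-X_t]\big)^{1/2}\le C\vartheta t^{-d/4}+Ct^{-1/5}\mathcal N(t).\tag{5.2}$$
Physically, a modulation at wavevector $k$ beats against the frozen profile $a$. This creates long-wavelength components of the conserved density, which can only relax by diffusion.

The variance of $X_t$ is known exactly from Eq. (2.1):
$$\operatorname{Var}X_t=H_k(2t),\qquad H_k(t)=\int h(x)g_t(x)e^{ik\cdot x}dx=O(t^{-d/2}).\tag{5.3}$$
Hence $\operatorname{Var}u_t(0)=H_k(2t)+O(\vartheta t^{-d/2}+t^{-1/5}\mathcal N^2)$. Inserting this into Eq. (4.4) and using Eq. (2.5), we obtain for large $t$ the closed relation
$$f_k(2t)=\big[1+O(t^{-1/7})\big]f_k(t)^2+H_k(2t)+O(\vartheta t^{-d/2}).\tag{5.4}$$

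### C. Solution at long time.

Put $E=e^{-Dk^2t}$, and suppose that
$$|f_k(t)-E|\le C(t^{-1/16}E+t^{-\beta})\tag{5.5}$$
uniformly in $k$. By Eq. (5.1), this holds for $\beta=1/8$. Since $2Et^{-\beta}\le t^{-1/16}E^2+t^{1/16-2\beta}$, it implies
$$|f_k(t)^2-E^2|\le C(t^{-1/16}E^2+t^{1/16-2\beta}).$$
Equation (5.4) then shows that Eq. (5.5) holds with $\beta$ replaced by $\min(2\beta-1/16,\,d/2)$. After finitely many steps we reach $\beta=d/2$. At that point $t^{1/16-2\beta}\le\vartheta t^{-d/2}$, so one more use of Eq. (5.4) gives
$$\boxed{f_k(t)=e^{-Dk^2t}+H_k(t)+O\Big(t^{-1/16}e^{-Dk^2t}+t^{-d/2}\big[(1+k^2t)^{-1/2}+t^{-\delta}\big]\Big).}\tag{5.6}$$
The two leading terms together are the Fourier transform of $e^{\lambda\Phi(x)}g_t(x)$.

It remains to show that the error is small in relative terms. By dominated convergence, $(4\pi Dt)^{d/2}H_k(t)\to h_k$ uniformly in $k$.

Next, $h_k=\sum_{n\ge1}\lambda^n(\Phi^n)_k/n!$ is a sum of nonnegative terms. The function $\Phi_k$ is positive on two opposite balls of some radius $\varrho$, so $(\Phi^{2n})_k>0$ for $|k|<2n\varrho$. Thus $h_k$ is positive everywhere, and by continuity it is bounded below for $|k|\le k_{\max}$.

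Finally, if $Dk^2t\le\frac14\ln t$, then $t^{-d/2}\le t^{-1/4}E$. Otherwise $\vartheta\le C(\ln t)^{-1/2}$. The relative error in Eq. (5.6) is therefore uniformly $O((\ln t)^{-1/2})$, and Eq. (1.2) is proved.

### D. Long-time tails.

At fixed $k\ne0$, we have
$$F_k(t)\sim\frac{S_k^{\rm d}}{(4\pi Dt)^{d/2}},\qquad \overline R_k(t)\sim\frac{d}{2t}\,\frac{S_k^{\rm d}}{(4\pi Dt)^{d/2}}.\tag{5.7}$$
Here $\overline R_k=-\partial_tF_k$ is the response function given by the FDR. It is monotone, so its tail follows from the monotone density theorem [17].

The amplitude never vanishes. In particular, the tail is present at wavevectors where $\Phi_k=0$, for which the first-order amplitude in Eq. (1.1) is zero.

The exact memory kernel is defined by
$$(\partial_t+k^2)f_k(t)=-\int_0^tM_k(t-s)\partial_sf_k(s)\,ds.$$
In Laplace space, $1+\hat M=k^2\hat f/(1-z\hat f)$. Now $\hat f$ is a Stieltjes function. This class is preserved by $S\mapsto1/(zS)$ and by subtracting the value at infinity [17]. Applying this pair of operations twice shows that $\hat M$ is a Stieltjes function vanishing at infinity, so $M_k$ is completely monotone.

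Let $n=\lfloor d/2\rfloor$. As $z\to0$, the derivative $\hat f^{(n)}$ diverges as a power, the lower derivatives grow at most logarithmically, and $z\hat f\to0$. Hence $\hat M^{(n)}\sim k^2\hat f^{(n)}$. Karamata's Tauberian theorem [17] and the monotonicity of $M_k$ then give
$$M_k(t)\sim D_0k^2h_k(4\pi Dt)^{-d/2},\qquad k\neq0.\tag{5.8}$$

### E. Explicit example.

In $d=1$ and $d=2$, it is known that $D=D_0e^{-\lambda/d}$ [18]. For $\Phi(x)=e^{-x^2/2\xi^2}$, Eq. (5.7) then becomes fully explicit:
$$f_k(t)\sim e^{\lambda/2}\Big(\frac{\xi^2}{2D_0t}\Big)^{d/2}\sum_{n\ge1}\frac{\lambda^n}{n!\,n^{d/2}}\,e^{-k^2\xi^2/2n}.\tag{5.9}$$
Its linearization in $\lambda$ is the result of Ref. [4]. At large $\lambda$, the amplitude grows as $e^{3\lambda/2}\lambda^{-d/2}$. Since $f_k\le1$, the tail can only set in after a time exponentially large in $\lambda$. This is consistent with the long transients seen in simulations [19].

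### F. Relation with the renormalized theory.

In the nonergodic phase of the renormalized theory of Ref. [4], $F_k(t)$ consists of a narrowing diffusive peak on top of a frozen background. Equation (1.2) shows that a peak and a background do exist. The exact background, however, has the shape $S_k^{\rm d}$ and decays as $t^{-d/2}$ for every $\lambda$. For $d\ge2$, this also excludes the predicted critical decay $t^{-1/2}$, which the result of Ref. [5] does not rule out.

## VI. Equilibrium dynamics: Velocity autocorrelation function

We now take $u_0=b$ and set $\gamma=d/4+1/2$.

### A. Decay exponent.

Here $\|aK_0\|_\star\le Ct^{-\gamma}$ and $\mathbb E[au_t]=0$. Equations (3.1), (4.4), (4.7), and (4.8) give, for large $t$,
$$\mathcal N(t)\le Ct^{-\gamma}\Big[1+\int_0^ts^{-1/2}\mathcal N(s)^{1-\epsilon}ds\Big].$$
Because $\gamma\ge3/4$, a decay exponent $\alpha\le1/2$ for $\mathcal N$ is improved by this inequality to $1/4+(1-\epsilon)\alpha$. Starting from $\alpha=0$, three steps make the integral converge. Hence
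$$\mathcal N(t)\le Ct^{-\gamma},\qquad\|\nabla u_s\|_r\le C(1+s)^{-7/6},\qquad(\mathbb E|\mathcal R|^2)^{1/2}=o(t^{-\gamma}).\tag{6.1}$$

### B. Amplitude.

Let $\zeta=\int_0^\infty\nabla u_s\,ds$. For any smooth stationary $w$, one has $(\nabla w,\zeta)=(w,b)=-(\nabla w,\hat e_1)$. Thus $\hat e_1+\zeta$ is orthogonal to the gradients of stationary fields, as is $\psi_1$. Both $\zeta$ and $\psi_1-\hat e_1$ are limits of such gradients [for the latter, let $\tau\to\infty$ in Eq. (B3)]. It follows that $\hat e_1+\zeta=\psi_1$.

In $K_0+K_1$, we replace $\nabla p_{t-s}$ by $\psi_j\partial_jg_t$. By Eq. (3.6), the error in the kernel is $O(t^{-\gamma}[t^{-\delta}+s/t])$ for $s\le t/2$. Equations (3.3) and (6.1) then give
$$\|a(K_0+K_1)-W_j\partial_jg_t\|_\star=o(t^{-\gamma}),\qquad W_j=a\,\psi_j\cdot\psi_1.$$
The covariance formula (3.1) now yields
$$\operatorname{Var}u_t(0)=-\lambda\int_0^1d\theta\int dx\,\Phi(x)\,\partial_j\partial_lg_{2t}(x)\,\mathbb E[W_j(0)W_l^\theta(x)]+o(t^{-2\gamma}),$$
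where $W^\theta$ is evaluated in the potential $U^\theta$. The ratio $-4Dt\,\partial_j\partial_lg_{2t}(x)/g_{2t}(0)$ is bounded and tends to $\delta_{jl}$. Restoring $D_0$, we define the static quantity
$$\mathcal Q=\lambda D_0^2\int_0^1d\theta\int dx\,\Phi(x)\,\mathbb E[W_j(0)W_j^\theta(x)].\tag{6.2}$$
Dominated convergence and Eq. (4.4) give
$$Z(t)=-\frac{2\pi\mathcal Q+o(1)}{(4\pi Dt)^{d/2+1}},\qquad D(t)-D=\frac{\mathcal Q+o(1)}{dD\,(4\pi Dt)^{d/2}},\tag{6.3}$$
where $D(t)=D-\int_t^\infty Z(s)\,ds$ is the time-dependent diffusion coefficient. This is the form anticipated in Ref. [6].

To bound $\mathcal Q$ from below, expand $W_j$ in Wiener chaoses. This gives $\mathbb E[W_j(0)W_j^\theta(x)]=\sum_n\theta^nc_n(x)$, with each $c_n$ positive definite, so that $\int\Phi c_n\ge0$. Since $D_0\mathbb EW_j=D\delta_{j1}$, the term $n=0$ alone gives
$$\mathcal Q\ge\lambda\Phi_0D^2,\qquad\Phi_0=\int\Phi(x)\,dx.\tag{6.4}$$
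The tail is therefore nonzero at every $\lambda$ whenever $\Phi_0>0$. With $D$ replaced by $D_0$, the lower bound is the first-order amplitude of Ref. [4].

In $d=1$, one has $\psi=e^{-\lambda}/a$. Then $D_0^2\,\mathbb E[W(0)W^\theta(x)]=D^2e^{\theta\lambda\Phi(x)}$, and the amplitude takes the closed form $\mathcal Q=D^2\int(e^{\lambda\Phi}-1)\,dx$.

## VII. Summary and outlook

For an ideal Brownian gas in a smooth Gaussian potential with integrable covariance, we have shown that
$$F_k(t)=[1+o(1)]\,\rho_0\int dx\,e^{ik\cdot x}\,e^{\lambda\Phi(x)}\,\frac{e^{-x^2/4Dt}}{(4\pi Dt)^{d/2}}$$
at long time, uniformly on bounded sets of wavevectors and for any disorder strength. The late relaxation of the density is thus fixed by one transport coefficient and one static correlation function. The velocity autocorrelation function requires one more static quantity, given by Eq. (6.2). These laws provide exact tests for self-consistent closures at finite disorder.

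We have not optimized the error exponents or tracked the dependence of the constants on $\lambda$. The long transient at strong disorder therefore lies outside our analysis, as do nonintegrable covariances and interactions between the colloids. Describing that transient would show how the spurious transition of the self-consistent theories is rounded.

## Appendix A: Gradient estimate

We prove Eq. (3.4). Below, $\mathcal X$ denotes random variables that have all moments and do not depend on $w$ or $R$. By (H3), a solution of $Lw=0$ in $B_R$ satisfies $\mathcal E_1(w)\le\mathcal X\mathcal E_R(w)$ for all $R\ge1$, with $\mathcal X=C(1+r_*)^{d/2}$.

For general $w$, we may assume $R=2^n$. Let $w_j$ solve $Lw_j=0$ in $B_{2^j}$, with $w_j=w$ on the boundary. We test the equation for $w-w_j$ against $w-w_j$. Hölder's inequality and the Poincaré inequality in $L^{3/2}(B_{2^j})$ give
$$\mathcal E_{2^j}(w-w_j)\le C2^jY_j,\qquad Y_j=\langle|aLw|^3\rangle_{2^j}^{1/3}\langle a^{-3}\rangle_{2^j}^{1/6}.\tag{A1}$$
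On $B_1$, write $w=(w-w_0)+\sum_{j<n}(w_j-w_{j+1})+w_n$. Since $L(w_j-w_{j+1})=0$ in $B_{2^j}$, we obtain
$$\mathcal E_1(w)\le\mathcal X\Big[\mathcal E_R(w)+\sum_{j=0}^n2^jY_j\Big].\tag{A2}$$
Caccioppoli's inequality bounds the first term:
$$\mathcal E_R(w)^2\le C\big\langle a(R^{-2}|w|^2+R^2|Lw|^2)\big\rangle_{2R}.$$
Finally, the interior $W^{2,m}$ estimate on the ball of radius $(1+\sup_{B_1}|\nabla U|)^{-1}$ gives
$$|\nabla w(0)|\le\mathcal X\big[\mathcal E_1(w)+\langle|Lw|^m\rangle_1^{1/m}\big].\tag{A3}$$
Combining these bounds and taking moments, with the inequalities of Hölder and Minkowski, proves Eq. (3.4).

## Appendix B: Evolution of long-wavelength plane waves

With $\omega=Dq^2$, we show that for all $q$ and all $t>0$,
$$\|P_te_q-e^{-\omega t}e_q\|\le C|q|^{1/3},\tag{B1}$$
$$\|\nabla P_te_q-iq_j\psi_je^{-\omega t}e_q\|\le C|q|^{1/3}(|q|+t^{-1/2}).\tag{B2}$$
For $q=0$ or $|q|\ge1$, both follow from $\|P_te_q\|\le1$ and $\|\nabla P_te_q\|\le|q|$, with $P_t1=1$. Otherwise, we take $\tau=q^{-2}$ and introduce the stationary fields
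$$\varphi_j=-D\int_0^\tau\partial_lg_s*\partial_l\phi_j\,ds,\qquad\nabla\varphi_j=\nabla\phi_j-g_\tau*\nabla\phi_j.\tag{B3}$$
By (H1) and (H2),
$$\|\varphi_j\|\le C\int_0^\tau s^{-1/2}\min(1,s^{-d/4})\,ds\le C\tau^{1/4},\qquad\|g_\tau*\nabla\phi_j\|\le C\tau^{-1/4}.$$
The $q$-field $\Psi=e_q(1+iq_j\varphi_j)$ therefore obeys
$$\|\Psi-e_q\|\le C|q|^{1/2},\qquad\|\nabla\Psi-iq_j\psi_je_q\|\le C|q|^{3/2}.\tag{B4}$$

We next show that $\Psi$ is an approximate eigenfunction of $A$. For a smooth $q$-field $w$, the product $\chi=w^*e_q$ is stationary, so $\mathbb E[a\psi_j\cdot\nabla\chi]=0$. Together with Eq. (B4), this gives
$$(\nabla w,\nabla\Psi)-\omega(w,\Psi)=\mathbb E[\chi Y]+O\big(|q|^{3/2}\|\nabla w\|+|q|^{5/2}\|w\|\big),$$
where $Y=q_j\,q\cdot(a\psi_j-D\hat e_j)-\omega(a-1)$. We apply Eq. (3.2) to $Y/q^2$, with $m=3$ and $\sigma=|q|^{-4/3}$. The whole right-hand side is then at most $C|q|^{4/3}(\|\nabla w\|+|q|\|w\|)$, which means that
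$$\|(A+\omega)^{-1/2}(A-\omega)\Psi\|\le C|q|^{4/3}.$$
For $s\ge0$, one has $(s+\omega)|e^{-ts}-e^{-t\omega}|\le2|s-\omega|$. The spectral theorem thus gives
$$\|(A+\omega)^{1/2}(P_t-e^{-\omega t})\Psi\|\le C|q|^{4/3}.$$
Equations (B1) and (B2) follow from this bound, Eq. (B4), and $\|\nabla P_tw\|\le t^{-1/2}\|w\|$.

## Appendix C: Estimates on the propagator

We write $X\prec Y$ if $X\le C_\alpha t^\alpha Y$ for every $\alpha>0$ and all $t\ge1$. It suffices to consider $m\ge d+3$.

### 1. Upper bounds.

Let $\pi_m(t)=\||p_t(0,\cdot)|_a\|_m$, which is finite and nonincreasing in $t>0$. In $L^2(a\,dy)$, the spectral theorem gives $|\nabla P_tw|_a\le t^{-1/2}|w|_a$ and $|LP_tw|_a\le t^{-1}|w|_a$. These bounds control derivatives in time and in the integrated variable.

For a derivative in the other variable, we apply Eq. (3.4) with $R=\max(1,\sqrt t)$ to $w=P_tf$. We choose for $f$ the function $\partial_{x_j}p_t(0,\cdot)$, normalized so that $|f|_a=1$. Since $|w(x)|\le|p_t(x,\cdot)|_a$ and $|Lw(x)|\le|\partial_tp_t(x,\cdot)|_a$, we obtain, for $t\ge1/2$,
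$$\big\||\nabla_xp_t(0,\cdot)|_a\big\|_m\le Ct^{-1/2}\pi_{2m}(t/2).$$
By symmetry and the semigroup property, for $i,j\in\{0,1\}$ and $t\ge1$,
$$t^{(i+j)/2}[\nabla_x^i\nabla_y^jp_t]_m+t[\partial_tp_t]_m\le C\pi_{2m}(t/4).\tag{C1}$$

Now compare $p_t(0,\cdot)$ with the average of $p_t(x,\cdot)$ over $x\in B_\ell$. This average equals $P_t(1_{B_\ell}/a)/|B_\ell|$, whose norm is at most $C\ell^{-d/2}\langle a^{-1}\rangle_\ell^{1/2}$. Hence
$$\pi_m(t)\le C\ell^{-d/2}+C\ell t^{-1/2}\pi_{2m}(t/2).$$
We take $\ell=t^{1/2-\alpha}$ and iterate $\lceil d/(4\alpha)\rceil$ times. As $\alpha>0$ is arbitrary,
$$\pi_m(t)\prec t^{-d/4}.\tag{C2}$$

### 2. Convergence to the Gaussian kernel.

Let $\kappa=\nabla_x^ip_t$ and $\mu=t^{-d/4-i/2}$, with $i=0$ or $1$. Correspondingly, let $\kappa_t^0=g_t(x-y)$ or $\psi_j(x)\partial_jg_t(x-y)$. For $1\le\tau\le t$, with convolutions acting on $y$, we decompose
$$\kappa-\kappa_t^0=[\kappa-g_\tau*(a\kappa)]+[g_\tau*(a\kappa)-\kappa^0_{t+\tau}]+[\kappa^0_{t+\tau}-\kappa^0_t].$$
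We measure each bracket at $x=0$ in the norm $\|a(0)^{1/2}\,\cdot\,\|_\star$.

The first bracket equals
$$\kappa(0,y)\,[1-g_\tau*a(y)]+\int g_\tau(z)a(y+z)[\kappa(0,y)-\kappa(0,y+z)]\,dz.$$
We write the last difference as a line integral of $\nabla_y\kappa$. By Eq. (3.3), (H2), and Eqs. (C1)–(C2), this bracket is $\prec\mu[\tau^{-d/4}+(\tau/t)^{1/2}]$.

The Fourier transform of $g_\tau*(a\kappa)$ is $e^{-Dq^2\tau}\nabla^iP_te_q(0)$. By Plancherel's theorem and Eqs. (B1)–(B2), the second bracket is at most $C\tau^{-d/4-i/2-1/6}$. The third is at most $C\mu\tau/t$.

Choosing $\tau=t^{1-\alpha}$ with $\alpha$ small, we find that $\Delta=\kappa-\kappa_t^0$ obeys
$$\|a(0)^{1/2}\Delta\|_\star\le C\mu t^{-\delta_0}$$
for some $\delta_0>0$. We also have $[\Delta]_m\prec\mu$ for all $m$, by Eqs. (C1)–(C2) and (H1).

By stationarity, $[\Delta]_2=\|a(0)^{1/2}\Delta\|_\star+\|\Delta\,a^{1/2}\|_\star$. For the second term, the Cauchy-Schwarz inequality and Eq. (3.3) give
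$$\|\Delta\,a^{1/2}\|_\star^2\le\|a(0)^{1/2}\Delta\|_\star\,\|a(0)^{-1/2}\Delta\,a\|_\star\prec\mu^2t^{-\delta_0}.$$
Interpolating between the exponents $2$ and $2m$ yields $[\Delta]_m\le C\mu t^{-\delta}$. By the symmetry of $p_t$, this is Eq. (3.6). It improves Eq. (C2) to $\pi_m(t)\le Ct^{-d/4}$, and Eq. (C1) then gives Eq. (3.5).
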